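\documentclass[12pt,a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newenvironment{pf}{\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\sub}{\subseteq}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\title{Polynomial Families of Unimodular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

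We study positive definite unimodular lattices over the polynomial ring
$\Z[x]$. It is a classical problem to decide when a form over a polynomial
ring is extended from the ring of constants. Over $\Z[x]$ there are definite
forms which are not extended, and the smallest that we know of in print is a
form of rank 4 due to Quebbemann \cite[p.~474]{Q}, reproduced in \cite{HT}
and \cite{FHMT}. We show that the least possible rank is~3. Moreover, every
definite unimodular lattice over $\Z$ of rank at least 3 is the constant term
of infinitely many indecomposable lattices over $\Z[x]$ (Theorem~\ref{main}).

Substituting integers for $x$ turns one lattice over $\Z[x]$ into a sequence
of ordinary unimodular lattices. We determine exactly which sequences of
isometry classes arise (Theorem~\ref{sequences}). The sequence must be
periodic, and the evenness of a term can depend only on the parity of its
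index. There is no other restriction. We do not classify the lattices over
$\Z[x]$ themselves up to isometry.

Write $R=\Z[x]$. By a \emph{family} of rank $n$ we mean a free $R$-module $L$
of rank $n$ with a symmetric bilinear form $(\bu,\bv)\mapsto\bu\cdot\bv$
whose Gram matrix has determinant 1 and is positive definite at $x=0$. Since
the determinant never vanishes, the Gram matrix is then positive definite at
every real~$x$. For $a\in\Z$ the \emph{specialization} $L(a)=L/(x-a)L$ is a
positive definite unimodular lattice over~$\Z$. We call $L(0)$ the
\emph{constant term} of~$L$. The family is \emph{extended} if it is isometric
to $\La\ot R$ for a lattice $\La$ over~$\Z$, and it is \emph{indecomposable}
if it is not an orthogonal sum of two nonzero submodules.

All unimodular lattices over $\Z$ below are positive definite. The
\emph{type} of such a lattice is \emph{even} if $\bv\cdot\bv$ is always even,
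and \emph{odd} otherwise. We shall use Seshadri's theorem \cite{Ses} that
finitely generated projective $R$-modules are free.

\section{Constant vectors}

A family becomes extended once we allow rational coefficients. This is a
special case of a theorem of Harder (see \cite{Kneb} and
\cite[Chapter~VII]{Lam}). We include the usual proof by reduction of degrees,
as we need the description of $V$ which comes with it.

\begin{lem}[Harder]\label{harder}
Let $L$ be a family of rank $n$ and let
$$V=\{\bv\in L\ot\Q:\bv\cdot\bv\in\Q\}.$$
Then $V$ is a positive definite rational space of dimension~$n$, and
$L\ot\Q=V[x]$, where $V[x]$ denotes $V\ot_\Q\Q[x]$.
\end{lem}
\begin{pf}
For nonzero $\bv\in L\ot\Q$ the polynomial $\bv\cdot\bv$ is nonzero and takes
no negative value on~$\R$. Let $2\deg\bv$ be its degree. By the
Cauchy--Schwarz inequality, $\bu\cdot\bv$ has degree at most
$\deg\bu+\deg\bv$.

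Choose a $\Q[x]$-basis $\bb_1,\ldots,\bb_n$ for which the sum of the
$d_j=\deg\bb_j$ is least. Let $C$ be the matrix whose $(j,k)$-entry is the
coefficient of $x^{d_j+d_k}$ in $\bb_j\cdot\bb_k$. Suppose that $C$ has a
nonzero rational null vector $(\lambda_j)$. Choose $k$ with $\lambda_k\ne0$
and with $d_k$ as large as possible. Then
$\sum_j\lambda_jx^{d_k-d_j}\bb_j$ has degree less than $d_k$ and can replace
$\bb_k$ in the basis, a contradiction.

Hence $C$ is nonsingular and the Gram determinant has degree $2\sum_jd_j$.
As this determinant is constant, each $d_j$ is zero and the Gram matrix is
constant. It is positive definite, and so
$\deg\sum_jf_j\bb_j=\max_j\deg f_j$. Thus $V$ is the rational span of
the~$\bb_j$.
\end{pf}

From now on we regard $L$ as a submodule of $V[x]$, and identify $L(a)$ with
the lattice $\{\bv(a):\bv\in L\}$ in~$V$. We call $L_0=L\cap V$ the
\emph{core} of~$L$. It consists of the $\bv\in L$ for which $\bv\cdot\bv$ is
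constant, so it is an isometry invariant. It is an integral lattice of
rank~$n$, and it lies in every~$L(a)$.

\begin{prop}\label{core}
Let $L$ be a family.
\begin{description}
\item{(a)} $L$ is extended if and only if $L_0$ has determinant~$1$. In that
case $L(a)=L_0$ for all~$a$.
\item{(b)} The sublattice $L(a)$ of $V$ is a periodic function of $a\in\Z$.
\item{(c)} The type of $L(a)$ depends only on $a$ modulo~$2$.
\end{description}
\end{prop}
\begin{pf}
If $L_0$ is unimodular, then the inclusion $L_0\ot R\sub L$ has determinant
$\pm1$ and is an equality. Conversely if $L=\La\ot R$ then $\La=L_0$.

Choose a positive integer $N$ with $NL\sub L_0\ot R$. If $\bv\in L$ and
$a\equiv a'$ (mod~$N$), then $\bv(a)-\bv(a')\in L_0$. Therefore $L(a)=L(a')$.
Finally, the type of a lattice is determined by its Gram matrix modulo~2.
\end{pf}

In rank two a family is a module over the Gaussian integers, and this leaves
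it no room to vary. We claim no novelty for the following proposition.

\begin{prop}\label{binary}
Every family of rank at most $2$ is extended.
\end{prop}
\begin{pf}
Rank 1 is trivial. In rank 2, fix a basis of $L$ and define an endomorphism
$J$ by $(J\bv)\cdot\bw=\det(\bv,\bw)$. As the Gram determinant is~1, the map
$J$ preserves $L$, is skew-adjoint and satisfies $J^2=-1$. So $L$ is a
torsion-free module of rank 1 over the unique factorization domain
$S=\Z[i][x]$. It is therefore isomorphic to an ideal $I$ of $S$ which lies in
no proper principal ideal.

The primes of $S$ above a height one prime of $R$ have height one, and so are
principal. Thus $I$ and $S$ agree after localizing at any height one prime
of~$R$. Both are free $R$-modules of rank~2, and no prime element of $R$
divides the determinant of the inclusion $I\sub S$. Hence $I=S$, and $L$ has a
basis $\bv$, $J\bv$. This basis is orthogonal with Gram determinant
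$(\bv\cdot\bv)^2$, so it is orthonormal.
\end{pf}

\section{Local modifications}

Kneser \cite{Knes} obtained new unimodular lattices by changing a given one at
a single prime. We do the same, but let the change depend on~$x$. Related
constructions give the non-extended forms of Parimala \cite{Par} and of Knus
and Ojanguren \cite{KO} over polynomial rings in two variables.

For a prime $p$ and an abelian group $M$ write $M_p=M\ot_\Z\Z_p$. In
particular $V_p=V\ot_\Q\Q_p$ and $R_p=\Z_p[x]$.

\begin{lem}\label{patch}
Let $L\sub V[x]$ be a family and let $g=g(x)$ be an isometry of the
$\Q_p[x]$-module $V_p[x]$. There is a family $M\sub V[x]$ with
$M[1/p]=L[1/p]$ and $M_p=gL_p$. For each $a\in\Z$ we have
$$M(a)_p=g(a)L(a)_p\qquad\textrm{and}\qquad M(a)_l=L(a)_l
\quad\textrm{for primes $l\ne p$.}$$
\end{lem}
\begin{pf}
Choose $k$ with $p^kL_p\sub gL_p\sub p^{-k}L_p$. Since
$p^{-k}L/p^kL=p^{-k}L_p/p^kL_p$, there is a unique $R$-module $M$ between
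$p^kL$ and $p^{-k}L$ with $M_p=gL_p$. It is finitely generated and
$M[1/p]=L[1/p]$.

The ring $R[1/p]\times R_p$ is faithfully flat over~$R$, and $M$ becomes free
of rank $n$ over it. So $M$ is projective, and hence free. Inner products in
$M$ lie in $R[1/p]\cap R_p=R$. The Gram determinant is a unit in both
$R[1/p]$ and~$R_p$, and $V$ is positive definite, so the determinant is~1.
The last assertion follows on evaluating at~$a$.
\end{pf}

Let $\bu\in V_p$ be isotropic and let $\bw\in V_p$ be orthogonal to~$\bu$.
The \emph{Eichler transformation} $E(\bu,\bw)$ is the isometry
$$\bv\mapsto\bv+(\bv\cdot\bu)\bw-(\bv\cdot\bw)\bu
-{\textstyle\frac12}(\bw\cdot\bw)(\bv\cdot\bu)\bu.$$
For $f\in\Q_p[x]$ the same formula defines an isometry $E(\bu,f\bw)$ of
$V_p[x]$.

\begin{thm}\label{main}
Let $\La$ be a unimodular lattice of rank~$n$. If $n\le2$, every family with
constant term $\La$ is extended. If $n\ge3$, there are infinitely many
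pairwise non-isometric families with constant term $\La$ which are
indecomposable and not extended.
\end{thm}
\begin{pf}
The first assertion is Proposition~\ref{binary}. Let $n\ge3$ and
$V=\La\ot\Q$.

Each orthogonal summand of $\La$ is the fixed lattice of an automorphism, so
there are only finitely many of them. For odd primes $p$ the space
$\La/p\La$ has $p^{n-1}+O(p^{n/2})$ isotropic vectors. The image of a proper
orthogonal summand is nondegenerate and contains $O(p^{n-2})$ of them. So for
all large $p$ there is a nonzero isotropic vector of $\La/p\La$ lying in the
image of no proper orthogonal summand. By Hensel's lemma it lifts to an
isotropic $\bu\in\La_p$.

Choose an isotropic $\bu'\in\La_p$ with $\bu\cdot\bu'=1$. The orthogonal
complement of $\bu$ and $\bu'$ in $\La_p$ is unimodular and nonzero, so it
contains a vector $\bw$ with $\bw\cdot\bw$ a unit. Apply Lemma~\ref{patch} to
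$\La\ot R$ with $g=E(\bu,x\bw/p)$, and call the resulting family~$L$. As
$g(0)$ is the identity, $L(0)=\La$.

We have
$$g(1)\bu'=\bu'+\frac{\bw}{p}-\frac{\bw\cdot\bw}{2p^2}\,\bu,$$
while $g(1)\bv=\bv-p^{-1}(\bv\cdot\bw)\bu$ if $\bv\cdot\bu=0$. It follows that
$$A=(L(1)_p+\La_p)/\La_p$$
is cyclic of order $p^2$, and that its subgroup of order $p$ is generated
by~$\bu/p$. In particular $L(1)\ne L(0)$. By Proposition~\ref{core}(a), $L$
is not extended and $\det L_0>1$. But $L_0[1/p]=\La[1/p]$, so $\det L_0$ is a
power of~$p$. Thus different primes give non-isometric families.

Suppose that $L$ is an orthogonal sum of two nonzero submodules. They are
projective, hence free, and so they are families. By Lemma~\ref{harder} there
is a corresponding splitting $V=V'\op V''$, and it splits every~$L(a)$.
Therefore it splits $\La$ and~$A$. As $A$ is a cyclic $p$-group, one of its
two parts is trivial. Then $\bu$ modulo $p$ lies in the image of
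$\La\cap V'$ or of $\La\cap V''$, contrary to our choice. So $L$ is
indecomposable.
\end{pf}

These families agree with $\La\ot R$ at the prime~2. So when $\La$ is even
they satisfy $\bv\cdot\bv\in2R$ for all~$\bv$.

For the rest of this section let $n\ge5$. Then $V_p$ is isotropic for
every~$p$. Let $\Om_p$ be the image of $\mathrm{Spin}(V_p)$ in the orthogonal
group of~$V_p$. It is classical that $\Om_p$ is generated by Eichler
transformations \cite[\S6.4]{HO}.

\begin{lem}\label{interpolate}
Let $L\sub V[x]$ be a family of rank $n\ge5$, and let $a\mapsto g_a$ be a map
from $\Z$ to $\Om_p$ which depends only on $a$ modulo~$p^e$. There is a family
$M\sub V[x]$ such that, for every $a\in\Z$,
$$M(a)_p=g_aL(a)_p\qquad\textrm{and}\qquad M(a)_l=L(a)_l
\quad\textrm{for primes $l\ne p$.}$$
\end{lem}
\begin{pf}
For $0\le r<p^e$ write $g_r=\prod_jE(\bu_{rj},\bw_{rj})$, and let $\chi_r$ be
the characteristic function of $r+p^e\Z_p$. Then
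$$g_a=\prod_r\prod_jE(\bu_{rj},\chi_r(a)\bw_{rj}).$$
By Proposition~\ref{core}(b) there are only finitely many lattices $L(a)_p$,
so their common stabilizer $U$ in the orthogonal group of $V_p$ is open.

Every continuous function $\Z_p\to\Q_p$ is a uniform limit of polynomials
\cite{Mah}. Choose $f_r\in\Q_p[x]$ close to $\chi_r$ on $\Z_p$, and put
$$h(x)=\prod_r\prod_jE(\bu_{rj},f_r(x)\bw_{rj}).$$
If the approximations are close enough then $g_a^{-1}h(a)\in U$ for all
$a\in\Z$, that is, $h(a)L(a)_p=g_aL(a)_p$. Now apply Lemma~\ref{patch} to~$h$.
\end{pf}

\section{Sequences of specializations}

We first need a family in which both types occur.

\begin{lem}\label{mixed}
If $8$ divides $n$, there is a family $L\sub\Q^n[x]$ such that the sublattice
$L(a)$ of $\Q^n$ depends only on $a$ modulo~$2$, is odd when $a$ is even, and
is even when $a$ is odd.
\end{lem}
\begin{pf}
Let $\be_1,\ldots,\be_n$ be the standard orthonormal basis and let
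$$\bw=(w_1,\ldots,w_n)=(1,1,1,1,x,\ldots,x).$$
Let $L$ have as basis the vectors $\frac12\bw$, $2\be_2$ and
$\be_j-w_j\be_2$ ($3\le j\le n$). Their coordinate matrix has
determinant~1 and their inner products lie in~$R$, so $L$ is a family. Their
inner products with themselves are
$$1+\frac{n-4}{4}x^2,\qquad4,\qquad1+w_j^2.$$
As $(n-4)/4$ is odd, $L(a)$ has the stated type.

Also $L(a)$ is generated by $\frac12\bw(a)$ and the lattice
$\{\bv\in\Z^n:\bv\cdot\bw(a)\in2\Z\}$. The latter depends only on $a$
modulo~2 and contains $\frac12\bw(a+2)-\frac12\bw(a)$. Hence $L(a+2)=L(a)$.
\end{pf}

Now let $V=\Q^n$ with $n\ge5$, and let $G=\mathrm{Spin}(V)$. Let $\A$ be the
ring of finite ad\`eles of~$\Q$. The group $G(\A)$ acts on the lattices
in~$V$, and
$$Y=G(\Q)\backslash G(\A)$$
is a compact space with a $G(\A)$-invariant probability measure~$\mu$ of full
support \cite[Chapter~5]{PR}. We use three standard facts.
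\begin{description}
\item{(i)} The unimodular lattices of rank $n$ and given type form a single
genus \cite[Chapter~15]{CS}, which has finitely many classes and is a single
spinor genus \cite[\S102]{OM}. So if $\La\sub V$ is unimodular, the class of
$y\La$ is a locally constant function of $y\in Y$, and its values are all the
classes having the type of~$\La$.
\item{(ii)} (Strong approximation \cite[Theorem~7.12]{PR}.) For each prime
$p$, the group $G(\Q)G(\Q_p)$ is dense in $G(\A)$.
\item{(iii)} (Howe and Moore \cite{HM}.) If a unitary representation of
$G(\Q_p)$ has no nonzero invariant vector, then its matrix coefficients vanish
at infinity.
\end{description}
The last two apply because $G$ is simply connected and absolutely almost
simple, and is isotropic over~$\Q_p$.

\begin{lem}\label{independent}
Let $p$ be a prime and let $c_j:Y\to C_j$ ($1\le j\le m$) be locally constant
surjections onto finite sets. There are $t_1,\ldots,t_m\in G(\Q_p)$ such that
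$$y\mapsto(c_1(yt_1),\ldots,c_m(yt_m))$$
maps $Y$ onto $C_1\times\cdots\times C_m$.
\end{lem}
\begin{pf}
Let $f\in L^2(Y)$ be invariant under $G(\Q_p)$, which is a normal subgroup
of~$G(\A)$. The average of $f$ over a compact open subgroup of $G(\A)$ is a
continuous function on $G(\A)$, invariant on the left under $G(\Q)G(\Q_p)$. By
(ii) it is constant. As the subgroup is arbitrary, $f$ is constant. So by
(iii), for open sets $A$ and $B$ of $Y$,
$$\mu(A\cap Bt^{-1})\to\mu(A)\mu(B)$$
as $t$ tends to infinity in the noncompact group $G(\Q_p)$.

We now use induction on~$m$, the case $m=1$ being trivial. Given
$t_1,\ldots,t_{m-1}$, let $A$ run through the fibres of the map they define
onto $C_1\times\cdots\times C_{m-1}$, and let $B$ run through the fibres
of~$c_m$. These are finitely many nonempty open sets. So there is a $t_m$ for
which all the sets $A\cap Bt_m^{-1}$ are nonempty.
\end{pf}

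\begin{thm}\label{sequences}
Let $\La_a$ ($a\in\Z$) be unimodular lattices of rank~$n$. There is a family
$L$ with $L(a)$ isometric to $\La_a$ for all $a$ if and only if
\begin{description}
\item{(a)} the isometry class of $\La_a$ is a periodic function of~$a$, and
\item{(b)} the type of $\La_a$ depends only on $a$ modulo~$2$.
\end{description}
\end{thm}
\begin{pf}
The conditions are necessary by Proposition~\ref{core}. Suppose that they
hold. If $n\le4$ then each $\La_a$ is isometric to $\Z^n$ and there is nothing
to prove, so let $n\ge5$. Let
$$N=p_0^{e_0}p_1^{e_1}\cdots p_k^{e_k}$$
be a period, where the $p_j$ are distinct primes, $p_0=2$ and $e_0\ge1$.

There is a family $K\sub V[x]$ such that $K(a)$ depends only on $a$ modulo 2
and has the same type as~$\La_a$. Indeed if only one type occurs we take an
extended family. If both occur then $8\mid n$, and we take the family of
Lemma~\ref{mixed}, replacing $x$ by $x+1$ if necessary.

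Apply Lemma~\ref{independent} at $p_0$ to the functions
$$y\mapsto\textrm{the class of }yK(r)\qquad(r\in\Z/2^{e_0}\Z).$$
We get elements $t_{0,r}\in G(\Q_2)$ such that the classes of the lattices
$yt_{0,r}K(r)$ can be prescribed independently, subject only to their types.
Let $F_0(y)$ be the list of these classes. Next apply the lemma at $p_1$ to
$p_1^{e_1}$ copies of~$F_0$. This gives elements $t_{1,s}\in G(\Q_{p_1})$,
indexed by $s\in\Z/p_1^{e_1}\Z$, for which the values $F_0(yt_{1,s})$ can be
prescribed independently. Continue in this way through the remaining primes.

We obtain $t_{j,a}\in G(\Q_{p_j})$, depending only on $a$ modulo $p_j^{e_j}$.
By the Chinese remainder theorem, the classes of the $N$ lattices
$$yt_{k,a}\cdots t_{1,a}t_{0,a}K(a)\qquad(a\in\Z/N\Z)$$
can be prescribed independently, subject only to their types. In particular
the set of $y\in G(\A)$ for which these are the classes of the $\La_a$ is
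nonempty. It is open, and invariant on the left under $G(\Q)$. By (ii) it
contains an element $t$ of $G(\Q_2)$.

Elements at different primes commute, so we may replace $t_{0,a}$ by
$tt_{0,a}$. Then
$$t_{k,a}\cdots t_{1,a}t_{0,a}K(a)\cong\La_a\qquad\textrm{for all $a\in\Z$.}$$
Finally apply Lemma~\ref{interpolate} to $K$ at each of the primes $p_j$ in
turn, taking $g_a$ to be the image of $t_{j,a}$ in $\Om_{p_j}$. The resulting
family $L$ has $L(a)=t_{k,a}\cdots t_{0,a}K(a)$, since the two sides agree at
every prime.
\end{pf}

In particular any two unimodular lattices of the same rank, whatever their
types, are the values at 0 and 1 of a single family. More generally we can
prescribe the specializations at any finite set of integers, provided that
integers of the same parity receive lattices of the same type.

\section{Examples}

By Proposition~\ref{binary} the first interesting rank is~3. The first rank in
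which the class of $L(a)$ can vary is~8.

\subsection{$n=3$}

Here is a non-extended family which can be checked by hand. The vectors
$$\ba=(1,2,2),\qquad\bb=(-2,0,1),\qquad\bd=(-2,1,2)$$
form a basis of~$\Z^3$. Put $\bc=5\bd-6\bb=(2,5,4)$ and
$\bv=\ba+x\bb+x^2\bc$. Let $L$ have the basis
$$\bu_1={\textstyle\frac13}\bv,\qquad\bu_2=\bb+x\bd,\qquad\bu_3=3\bd.$$
Its matrix with respect to $\ba$, $\bb$, $\bd$ is triangular with diagonal
entries $\frac13$, 1,~3. So the Gram matrix
$$\left(\begin{array}{ccc}
1+5x^2+5x^4&3x+2x^2+3x^3&4+6x+9x^2\\
3x+2x^2+3x^3&5+12x+9x^2&18+27x\\
4+6x+9x^2&18+27x&81
\end{array}\right)$$
has determinant~1, and $L$ is a family.

Let $\bz=\alpha\bu_1+\beta\bu_2+\gamma\bu_3$ lie in the core, where $\alpha$,
$\beta$, $\gamma\in R$. Its $\ba$-coordinate is $\alpha/3$, so $\alpha$ is an
integer. The vector $\bz-\alpha\bv/3$ lies in~$R^3$, and its coefficient of
$x$ is $-\alpha\bb/3$. Hence $3\mid\alpha$ and $\bz\in\Z^3$. Since
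$\bz\cdot\bu_1\in R$, the inner products of $\bz$ with $\ba$, $\bb$ and $\bc$
are multiples of~3. As $\bc\equiv-\bd$ (mod~3), this forces $\bz\in3\Z^3$.
Conversely $3\bd$, $3\bb$ and $3\ba$ all lie in~$L$.

Thus $L_0=3\Z^3$, and $L$ is not extended. Every specialization of $L$ is
isometric to $\Z^3$, but $L$ contains no vector $\bz$ with $\bz\cdot\bz=1$.

\subsection{$n=8$}

There are two classes, $\Z^8$ and $E_8$, one of each type. By
Theorem~\ref{sequences} exactly four sequences occur, two constant and two
alternating. The family of Lemma~\ref{mixed} gives $\Z^8$ at even integers and
$E_8$ at odd ones. By Theorem~\ref{main} there are also infinitely many
non-extended families with $\bv\cdot\bv\in2R$ for all~$\bv$. All their
specializations are isometric to~$E_8$.

\subsection{$n=16$ and $n=24$}

In rank 16 there are two even classes, $E_8\op E_8$ and $D_{16}^+$. For any
union $P$ of residue classes modulo a positive integer, there is a family
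whose specialization is $D_{16}^+$ on $P$ and $E_8\op E_8$ off~$P$.

In rank 24 there are 24 even classes, the Niemeier lattices
\cite[Chapter~16]{CS}. Thus there is one symmetric 24-by-24 matrix over
$\Z[x]$, of determinant~1, whose values at $x=1,2,\ldots,24$ are Gram matrices
of all the Niemeier lattices, in any order that we choose.

\begin{thebibliography}{99}

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings,
Lattices and Groups}, Springer-Verlag, 1988.

\bibitem{FHMT} S.~Friedl, I.~Hambleton, P.~Melvin and P.~Teichner,
Non-smoothable four-manifolds with infinite cyclic fundamental group,
\emph{Int. Math. Res. Not.} (2007), arXiv:math/0611077.

\bibitem{HO} A.~J.~Hahn and O.~T.~O'Meara, \emph{The Classical Groups and
K-Theory}, Springer-Verlag, 1989.

\bibitem{HT} I.~Hambleton and P.~Teichner, A non-extended hermitian form over
$\Z[\Z]$, \emph{Manuscripta Math.} \textbf{93} (1997), 435--442.

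\bibitem{HM} R.~E.~Howe and C.~C.~Moore, Asymptotic properties of unitary
representations, \emph{J. Funct. Anal.} \textbf{32} (1979), 72--96.

\bibitem{Kneb} M.~Knebusch, Grothendieck- und Wittringe von nichtausgearteten
symmetrischen Bilinearformen, \emph{S.-B. Heidelberger Akad. Wiss.
Math.-Natur. Kl.} (1969/70), 93--157.

\bibitem{Knes} M.~Kneser, Klassenzahlen definiter quadratischer Formen,
\emph{Arch. Math.} \textbf{8} (1957), 241--250.

\bibitem{KO} M.-A.~Knus and M.~Ojanguren, Modules and quadratic forms over
polynomial algebras, \emph{Proc. Amer. Math. Soc.} \textbf{66} (1977),
223--226.

\bibitem{Lam} T.~Y.~Lam, \emph{Serre's Problem on Projective Modules},
Springer-Verlag, 2006.

\bibitem{Mah} K.~Mahler, An interpolation series for continuous functions of a
$p$-adic variable, \emph{J. Reine Angew. Math.} \textbf{199} (1958), 23--34.

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms},
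Springer-Verlag, 1963.

\bibitem{Par} S.~Parimala, Failure of a quadratic analogue of Serre's
conjecture, \emph{Bull. Amer. Math. Soc.} \textbf{82} (1976), 962--964.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number
Theory}, Academic Press, 1994.

\bibitem{Q} H.-G.~Quebbemann, Definite lattices over real algebraic function
domains, \emph{Math. Ann.} \textbf{272} (1985), 461--475.

\bibitem{Ses} C.~S.~Seshadri, Triviality of vector bundles over the affine
space $K^2$, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{44} (1958), 456--458.

\end{thebibliography}

\end{document}
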